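# Parallel Metric Skip Lists from Shared Neighborhoods

Claude

*Autonomous unpublished manuscript*

## Abstract

Ding, Garg, Gu, and Sun (SPAA 2026) showed that a metric skip list on $n$ points of constant expansion rate can be built in $O(n\log n)$ expected work and $O(\log^3 n)$ span with high probability, with $O(\log n)$ expected time per nearest neighbor query. In their construction, each point finds its finger lists by walking through the finger lists of other points. Most of their proof handles the resulting dependences.

We give a short, self-contained proof of the same theorem in which these dependences never arise. Before the points are shuffled, we compute a hierarchy of balls, each shared by many points. After the shuffle, every point obtains its finger lists on its own, by reading a few entries from one ball per level. The same levels remove the binary searches from the query.

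| | Ding et al. [9] | This paper |
|---|---|---|
| Finding finger lists | A random walk through other finger lists | A short scan of one array per level |
| Parallelism | Divide-and-conquer and control trees | Random wake-up times, then a parallel loop |
| Auxiliary pointers | *Advance* pointers, maintained by amortized alignment and advance trees | One shortcut per point and level, set in a single pass |
| Karger–Ruhl walk analysis | Cited, for both construction and query | Needed only for the query, and proved here |

**Table 1.** The ingredients of the two proofs of Thm. 1.1.

## 1 Introduction

Exact nearest neighbor search takes linear time in a general metric space. It becomes much easier under a *constant expansion rate*, meaning that doubling the radius of a ball multiplies its size by at most a constant. For this setting, Karger and Ruhl [12] introduced the *metric skip list*. The points are shuffled, and each point stores *finger lists*: for every radius, the first $\alpha$ later points within that radius. Their algorithms take $O(n\log n\log\log n)$ time for construction and $O(\log n\log\log n)$ time per query, regardless of the aspect ratio.

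Ding, Garg, Gu, and Sun [9] removed both $\log\log n$ factors and parallelized the construction. Like Karger and Ruhl, they build the lists of a point by searching for it in the lists of later points. A search may therefore be blocked by an unfinished list, and an auxiliary pointer may refer to a list that does not exist yet. They resolve these two problems with two families of dependence trees inside a divide-and-conquer algorithm.

Our starting point is that the construction needs no search. Suppose a point $x$ has an array, in shuffled order, that holds its $k$ nearest neighbors and has size $O(k)$. Then the finger lists of $x$ at that scale can be read from the entries just after $x$, and $O(1)$ entries suffice in expectation. Nearby points can share an array, so $O(n/k)$ arrays serve all points. Each array can be filtered out of an array of the next larger scale. Hence each of the $O(\log n)$ scales costs $O(n)$ expected work. This leads to a new proof of the main theorem of [9].

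**Theorem 1.1.** *Let $S$ be a set of $n$ points with a constant expansion rate. Its metric skip list can be built in $O(n\log n)$ expected work and $O(\log^3 n)$ span whp, and it answers a nearest neighbor query in $O(\log n)$ expected time.*

We build exactly the finger lists defined in [9], for any constant $\alpha$, and the query is a walk on finger lists. Only the auxiliary data differ. We define the structure in Sec. 3, analyze the query in Sec. 4, and give the construction in Sec. 5. The only outside results we use are Chernoff bounds and parallel filtering and shuffling.

## 2 Preliminaries

A bound holds **with high probability (whp)** if, for every $\gamma\ge1$, it holds with probability at least $1-n^{-\gamma}$, with a hidden constant depending on $\gamma$. We write $\log$ for $\log_2$. For a binomial variable $Y$ of mean $\mu$, we use the Chernoff bounds $\Pr[Y\le\mu/2]\le e^{-\mu/8}$ and, for $\nu\ge\mu$, $\Pr[Y\ge2\nu]\le e^{-\nu/3}$.

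***Computational Model.*** As in [9], we measure work and span in the binary fork-join model with test-and-set. Evaluating a distance takes constant time. We use three standard primitives on arrays of length $m\le n$.

- An order-preserving *filter* takes $O(m)$ work and $O(\log n)$ span, by prefix sums.
- *Selection* of the $k$-th smallest key takes $O(m)$ expected work and $O(\log^2 n)$ span whp, by quickselect. Each random pivot costs $O(1)$ filters and discards a quarter of the keys with probability at least $1/2$.
- A uniform *shuffle* of the $n$ points takes $O(n)$ expected work and $O(\log n)$ span whp [4].

***Low-Expansion Metric Space.*** Let $B(x,r)$ be the set of points of $S$ within distance $r$ of $x$. The set $S$ has **$(\rho,c)$-expansion** if, for all $x\in S$ and $r>0$,

$$|B(x,2r)|\le c\cdot\max\{\rho,|B(x,r)|\}.\tag{1}$$

Iterating gives $|B(x,2^jr)|\le c^j\max\{\rho,|B(x,r)|\}$. A constant expansion rate means $c=O(1)$ and $\rho=O(\log n)$. The algorithms are given integers $c\ge2$ and $\rho\ge1$ satisfying (1). As usual, the query bound concerns a point $q$, chosen independently of our random choices, for which $S\cup\{q\}$ also satisfies (1).

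In [9, 12] the condition is written as $|B(x,r)|\ge\rho\Rightarrow|B(x,2r)|\le c|B(x,r)|$. This is the same as (1) when $\rho=1$. It also gives (1) when the distances from each point are distinct, since a smaller ball can be grown to exactly $\rho$ points. With arbitrary ties, the implication alone is too weak for any algorithm. For example, it holds with $\rho=3$ when all distances are 2 except for one hidden pair at distance 1. The finger lists reveal that pair, but finding it takes $\Omega(n^2)$ distance evaluations. We therefore use the form (1), and we allow ties.

***Notation.*** Each point has an identifier, fixed before the shuffle. When we sort points by distance, identifiers break ties. The shuffled sequence is $s_1,\dots,s_n$, and the words *first*, *last*, *later* and *after* refer to this order.

## 3 The Metric Skip Lists

### 3.1 The Finger Lists

Fix a constant $\alpha\ge1$. The **finger lists** of $x=s_i$ are defined by *offering* $s_{i+1},\dots,s_n$, in order, to a list $F$ that starts empty. The *radius* of a list is the largest distance from $x$ to one of its points, or 0 if it is empty. The **threshold** is $\infty$ while $|F|<\alpha$, and is the radius of $F$ afterwards.

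An offered point enters $F$ if its distance to $x$ is less than the threshold. If $F$ already has $\alpha$ points, the new point replaces the farthest one. Every version of $F$ with $\alpha$ points is recorded, and so is the version left after all offers. We then record the *tail*, obtained by repeatedly deleting the farthest point until $F$ is empty. The **metric skip list** consists of the recorded lists of all points.

Let $\mathcal F_x(r)$ be the earliest recorded list of $x$ with radius at most $r$.

**Lemma 3.1.** *Once $\alpha$ points of $B(x,r)$ have been offered, the threshold is at most $r$. The list $\mathcal F_x(r)$ consists of the first $\alpha$ points of $B(x,r)$ after $x$, or of all such points if there are fewer.*

*Proof.* As long as fewer than $\alpha$ points of the ball have been offered, $F$ has a free slot or a point outside the ball. During this time every offered point of the ball enters $F$, and none is removed. The $\alpha$-th such point thus produces the stated list, and the threshold never increases. If there is no $\alpha$-th point, the tail deletes all points outside the ball before any point inside it. ∎

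### 3.2 Neighborhoods and Shortcuts

Define

$$k_0=\max\{2\alpha,\;c^2\rho+1\},\qquad k_\ell=c^{3\ell}k_0,$$

and let $L\ge 0$ be the smallest integer with $k_L\ge n$. Both $k_0$ and $L$ are $O(\log n)$. Let $N_\ell(x)$ be the $k_\ell$ points nearest to $x$, including $x$, or all of $S$ if $k_\ell\ge n$. The set $N_\ell(x)$ and any ball around $x$ are prefixes of the same sorted order, so the smaller is contained in the larger.

A **level-$\ell$ neighborhood** of $x$ is a radius $R_\ell(x)$ and an array $H_\ell(x)$ such that

$$N_\ell(x)\subseteq B(x,R_\ell(x))\subseteq H_\ell(x)\subseteq B(x,2R_\ell(x))\subseteq N_{\ell+1}(x).\tag{2}$$

At the top level we take $R_L(x)=\infty$ and $H_L(x)=S$.

For every point $x$ and level $0\le \ell\le L$, we store $R_\ell(x)$ and a **shortcut**, which is a pointer to $\mathcal F_x(R_\ell(x))$. These $O(n\log n)$ words take the place of the *advance* pointers of [9]. The arrays are needed only during construction.

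Sec. 5.1 computes the neighborhoods before the shuffle. When we analyze the effect of the shuffle, we may therefore treat all radii $R_\ell(x)$ and sets $H_\ell(x)$ as fixed.

## 4 The Query Algorithm

Alg. 1 is the walk of Karger and Ruhl, with its search radius $2d(p,q)$ rounded up to a radius that has a shortcut. We call $p$ the *focus point*. The **rank** $\kappa(x)\in\{1,\dots,n\}$ is the position of $x$ when $S$ is sorted by distance to $q$. In this section, *closer* means of smaller rank, which can be tested in constant time.

**Algorithm 1: NearestNeighbor($q$)**

```
p ← s_1;  ℓ ← L
loop
    while R_ℓ(p) < 2d(p,q):                  ℓ ← ℓ + 1
    while ℓ > 0 and R_{ℓ-1}(p) ≥ 2d(p,q):    ℓ ← ℓ − 1
    F ← the list given by the level-ℓ shortcut of p
    if F has a point closer than p:   p ← the first such point
    else if |F| = α:                  p ← the last point of F
    else:                             return the closest focus point seen
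```

Let $K=c^8$, $\theta=1/(12K)$, and $\alpha_0=\lceil\theta^{-1}\ln(2\theta^{-1}\log K)\rceil$.

**Theorem 4.1.** *Alg. 1 returns a nearest neighbor of $q$. If $\alpha\ge\alpha_0$, it takes $O(\log n)$ expected time.*

As in [9, 12], the list size needed by the query is a constant depending only on $c$, though ours is larger. If a smaller $\alpha$ is prescribed, we also build the structure for $\alpha_0$ and keep it as auxiliary data for queries. This changes no asymptotic bound.

We first relate levels to ranks. Let $w(x)=\max\{k_0,\kappa(x)\}$.

**Lemma 4.2.** *Let $\ell$ be the level chosen at focus point $p$. Every $x\in B(p,R_\ell(p))$ satisfies $w(x)\le k_{\ell+1}\le K\,w(p)$.*

*Proof.* Write $\delta=d(p,q)$ and $R=R_\ell(p)\ge2\delta$. If $\kappa(z)\le\kappa(x)$, then $d(p,z)\le\delta+d(q,x)\le2\delta+R\le2R$. By (2), $\kappa(x)\le|B(p,2R)|\le k_{\ell+1}$, which gives the first inequality.

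The second is immediate if $\ell=0$. Otherwise $R_{\ell-1}(p)<2\delta$, so the $k_{\ell-1}$ points of $N_{\ell-1}(p)$ lie within $3\delta$ of $q$. At most $\kappa(p)$ points of $S\cup\{q\}$ lie within $3\delta/4$ of $q$. Applying (1) twice at $q$ gives $k_{\ell-1}\le c^2w(p)$, and hence $k_{\ell+1}\le c^8w(p)$. ∎

The walk can only use points after $p$, so we must check that enough good points remain. Call a point *inner* for $p$ if its rank is at most $\kappa(p)/2$, and *outer* if its rank is at most $K\kappa(p)$. Inner points are also outer. Let $a(p)$ and $b(p)$ count the inner and outer points after $p$. We say $p$ is **balanced** if $\kappa(p)\ge2k_0$ and $a(p)>\theta\, b(p)$.

**Lemma 4.3.** *The expected number of unbalanced points in $S$ is $O(\log n)$.*

*Proof.* Generate the shuffle by sorting independent uniform keys in $[0,1]$. Fix a point $p$ of rank $\kappa\ge2k_0$, and condition on its key being $1-u$. Then $a(p)$ is binomial with mean at least $u\kappa/3$, and $b(p)$ is binomial with mean at most $uK\kappa$. Except with probability $2e^{-u\kappa/24}$, the Chernoff bounds give $a(p)>u\kappa/6$ and $b(p)<2uK\kappa$, so $p$ is balanced. Integrating over $u$, the point $p$ is unbalanced with probability at most $48/\kappa$. The expected total is at most $2k_0+\sum_{\kappa\le n}48/\kappa=O(\log n)$. ∎

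*Proof of Thm. 4.1.* Every point closer than $p$ lies in $B(p,2d(p,q))\subseteq B(p,R_\ell(p))$. By Lemma 3.1, the walk therefore follows this rule:

> Move to the first point after $p$ that is either closer than $p$ or the $\alpha$-th point of $B(p,R_\ell(p))$ after $p$. Stop if there is none.

The walk cannot skip the point of rank 1 or stop before it, so the answer is correct.

We next count iterations. By the rule, the prefix $s_1,\dots,s_i$ determines whether $s_i$ is a focus point, and at which level. It also determines whether $s_i$ is balanced. Given this prefix, the remaining points are in uniformly random order.

If the walk moves from $s_i$ to $p'$, let $\Delta_i=\log w(p')-\log w(s_i)$. For all other $i$, let $\Delta_i=0$. Lemma 4.2 gives $\Delta_i\le\log K$.

Condition on a prefix that ends in a balanced focus point $p=s_i$. The ball $B(p,R_\ell(p))$ contains all inner points and, by Lemma 4.2, only outer points. List the outer points after $p$ in order. More than a $\theta$ fraction of them are inner, which has two consequences.

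- With probability at least $\theta$, the first listed point is inner. It is then the next focus point, and $\Delta_i\le-1$.
- With probability at least $1-(1-\theta)^\alpha$, an inner point is among the first $\alpha$ listed. It then belongs to $F$, so the walk moves closer and $\Delta_i\le0$.

Since $\alpha\ge\alpha_0$, the conditional expectation of $\Delta_i$ is at most $-\theta+(1-\theta)^\alpha\log K\le-\theta/2$.

Let $V$ and $U$ be the numbers of balanced and unbalanced focus points. The sum of the $\Delta_i$ telescopes, so

$$-\log n\le\sum_{i=1}^n\mathbb E[\Delta_i]\le-\frac\theta2\,\mathbb E[V]+\mathbb E[U]\log K.$$

By Lemma 4.3, the expected number of iterations is $\mathbb E[U+V]=O(\log n)$.

It remains to count level changes. At most one of the two while-loops changes $\ell$ in an iteration. If consecutive focus points $p,p'$ use levels $\ell,\ell'$, Lemma 4.2 gives $k_{\ell'+1}\le Kw(p')\le c^8k_{\ell+1}$, so $\ell'\le\ell+2$. Hence the level rises at most $2(U+V)$ times and falls at most $L+2(U+V)$ times. The rest of each iteration takes constant time. ∎

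## 5 Parallel Construction of the Metric Skip Lists

**Theorem 5.1.** *Let $S$ have a constant expansion rate. For every constant $\alpha$, its finger lists and shortcuts can be built in $O(n\log n)$ expected work and $O(\log^3n)$ span whp.*

We build the neighborhoods in Sec. 5.1, bound their cost in Sec. 5.2, and read off the finger lists in Sec. 5.3.

### 5.1 Building the Neighborhoods

For $\ell<L$, let $r_\ell(y)>0$ be the smallest radius with $|B(y,r_\ell(y))|\ge k_\ell$.

**Lemma 5.2.** *For $\ell<L$ and $x,y\in S$:*

(a) $r_\ell(x)\le r_\ell(y)+d(x,y)$;

(b) $|B(y,5r_\ell(y))|<k_{\ell+1}$;

(c) $|B(y,r_\ell(y)/4)|\ge k_\ell/c^2$.

*Proof.* Let $r=r_\ell(y)$. Part (a) holds because $B(y,r)\subseteq B(x,r+d(x,y))$. For (b), both $\rho$ and $|B(y,5r/8)|$ are less than $k_\ell$, and we apply (1) three times. For (c), we have $c^2\rho<k_\ell\le|B(y,r)|\le c^2\max\{\rho,|B(y,r/4)|\}$. ∎

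We say $y$ **covers** $x$ at level $\ell$ if $d(x,y)\le r_\ell(y)$. In Alg. 2, each point wakes up in a random round and then descends one level per round. If it has no neighborhood at the level it reaches, it becomes a **center** of that level. It then builds one array and shares it with the points it covers. The three steps of a round run one after another, each in parallel.

**Algorithm 2: Build-Neighborhoods($S$)**

```
T ← ⌈log n⌉;  R_L(x) ← ∞ and H_L(x) ← S for all x
for t ← 0 to T + L − 1:
    each sleeping point y wakes with probability p_t = 2^(t−T),
        in which case τ(y) ← t
    C ← all pairs (y,ℓ) such that y is awake, ℓ = L − 1 − (t − τ(y)) ≥ 0,
        and y has no level-ℓ neighborhood
    parallel for (y,ℓ) in C:  Open(y,ℓ)

function Open(y,ℓ):
    r ← the k_ℓ-th smallest distance from y to H_{ℓ+1}(y)      // selection
    H ← the points of H_{ℓ+1}(y) within 3r of y                // filter
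    parallel for x in H with d(x,y) ≤ r:
        if this call wins the test-and-set on the flag (x,ℓ):
            R_ℓ(x) ← 2r;  H_ℓ(x) ← H                           // a pointer
```

**Lemma 5.3.** *Alg. 2 gives every point a neighborhood satisfying (2) at every level. In Open$(y,\ell)$, we have $r=r_\ell(y)$.*

*Proof.* Every point wakes by round $T$, so it reaches every level. It has a level-$\ell$ neighborhood by the end of the round in which it reaches level $\ell$, because a center covers itself. In particular, $H_{\ell+1}(y)$ exists when Open$(y,\ell)$ is called.

By induction on rounds, $H_{\ell+1}(y)\supseteq N_{\ell+1}(y)$. Hence $r=r_\ell(y)$, and $H=B(y,3r)$ by Lemma 5.2(b). For any $x$ with $d(x,y)\le r$, the triangle inequality gives

$$B(y,r)\subseteq B(x,2r)\subseteq H\subseteq B(x,4r)\subseteq B(y,5r).$$

The leftmost set has at least $k_\ell$ points and the rightmost has fewer than $k_{\ell+1}$. This proves (2) for $R_\ell(x)=2r$. ∎

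### 5.2 Analysis of the Centers

**Lemma 5.4.** *The expected number of centers at level $\ell<L$ is at most $3c^2n/k_\ell$.*

*Proof.* Throughout, centers and covering refer to level $\ell$. Points reach this level in order of their wake-up times. Thus $y$ is a center exactly when no center that woke in an earlier round covers it.

For each $z\in S$, define the group $G_z=\{y: d(y,z)\le r_\ell(y)/4\}$. By Lemma 5.2(c), each point lies in at least $k_\ell/c^2$ of these $n$ groups. It therefore suffices to show that each group contains at most 3 centers in expectation.

Any two points $y,y'\in G_z$ cover each other. Indeed, Lemma 5.2(a) gives

$$4d(y,y')\le r_\ell(y)+r_\ell(y')\le2r_\ell(y)+d(y,y'),$$

so $d(y,y')\le r_\ell(y)$.

Let $X_t$ count the centers in $G_z$ that wake in round $t$. Let $M_t$ count the points of $G_z$ not covered by any center that woke before round $t$. These points are asleep when round $t$ starts, since every point is covered by a center that wakes no later than it does.

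Condition on the wake-ups before round $t$. This fixes $M_t$, and $X_t$ is binomial with parameters $M_t$ and $p_t$. We always have $M_{t+1}\le M_t$, and $M_{t+1}=0$ if $X_t>0$. Under this conditioning, for $t<T$,

$$\mathbb E[X_{t+1}]=2p_t\,\mathbb E[M_{t+1}]\le2p_tM_t(1-p_t)^{M_t}\le2\Pr[X_t=1].$$

Averaging shows that $\mathbb E[X_{t+1}]\le2\Pr[X_t=1]$ holds unconditionally. At most one $X_t$ is nonzero, so the events $X_t=1$ are disjoint. Since $\mathbb E[X_0]\le n2^{-T}\le1$, we get $\sum_t\mathbb E[X_t]\le3$. ∎

### 5.3 Building the Finger Lists

After Alg. 2 finishes, we shuffle $S$. We then repeat the filters of Alg. 2, one level at a time from the top, which puts every array in shuffled order. Along the way we record the position of $x$ in $H_\ell(x)$. (If the input comes with a prescribed random order, we run Alg. 2 on an independently shuffled copy and use the prescribed order here.)

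All points now run Alg. 3 in parallel. Each run is sequential and reads nothing that another run writes.

**Algorithm 3: Scan($x=s_i$)**

```
F ← empty list;  last ← i;  ℓ ← L;  place the cursor on x in H_L(x)
loop
    if ℓ > 0 and threshold ≤ R_{ℓ-1}(x):
        ℓ ← ℓ − 1;  place the cursor on x in H_ℓ(x)
    else if the cursor is on the final entry of H_ℓ(x):
        break
    else:
        move the cursor to the next entry s_j
        if j > last:  offer s_j to F;  last ← j
record the remaining lists as in Sec. 3.1, and set the shortcuts of x
```

To set the shortcuts, we slide one pointer along the lists of $x$ to $\mathcal F_x(R_\ell(x))$ for $\ell=L,\dots,0$. The balls $B(x,R_\ell(x))$ are nested by (2), so this is a single pass.

**Lemma 5.5.** *Alg. 3 produces the finger lists of $x$.*

*Proof.* The threshold is always at most $R_\ell(x)$, and the cursor is never on a point after $s_{\mathit{last}}$ at the start of an iteration. A point skipped when *last* increases, or left after $s_{\mathit{last}}$ when the loop ends, is therefore not in the current array $H_\ell(x)$. By (2), its distance to $x$ exceeds $R_\ell(x)$, so offering it would change nothing. Thus the lists are always those obtained by offering all of $s_{i+1},\dots,s_{\mathit{last}}$, and the final lists are correct. ∎

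**Lemma 5.6.** *Alg. 3 takes $O(\log n)$ expected time and $O(\log^2n)$ time whp.*

*Proof.* The time is $O(L+1)$ plus a constant per cursor move. At level 0 there are at most $k_1=O(\log n)$ moves.

Fix $\ell\ge1$ and let $A=N_{\ell-1}(x)\setminus\{x\}$. By (2), $A$ is contained in both $H_\ell(x)$ and $B(x,R_{\ell-1}(x))$. By Lemma 3.1 and the preceding proof, level $\ell$ ends at the latest when the cursor reaches the $\alpha$-th point of $A$ after $x$.

List $H_\ell(x)\setminus\{x\}$ starting just after $x$ and wrapping around at the end. This is a uniformly random order of a fixed set, and the number of moves is at most the position of the $\alpha$-th point of $A$ in it. Until that point appears, at least $k_{\ell-1}-\alpha\ge k_{\ell-1}/2$ points of $A$ remain, among at most $k_{\ell+1}$ points. So each entry is in $A$ with conditional probability at least $1/(2c^6)$.

The number of moves at level $\ell$ therefore has mean at most $2\alpha c^6=O(1)$. It exceeds $\alpha m$ with probability at most $\alpha e^{-m/(2c^6)}$ for every integer $m\ge1$, so it is $O(\log n)$ whp. Summing over the levels proves both bounds. ∎

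*Proof of Thm. 5.1.* Correctness follows from Lemmas 5.3 and 5.5.

A call Open$(y,\ell)$ works on an array of size at most $k_{\ell+2}=c^6k_\ell$. It takes $O(k_\ell)$ expected work and $O(\log^2n)$ span whp. By Lemma 5.4, the calls at one level take $O(n)$ expected work in total. Apart from these calls, each of the $O(\log n)$ rounds takes $O(n)$ work and $O(\log n)$ span. With a union bound over the at most $nL$ calls, Alg. 2 takes $O(n\log n)$ expected work and $O(\log^3n)$ span whp.

The shuffle and the repeated filters stay within these bounds. By Lemma 5.6 and a union bound, the $n$ scans take $O(n\log n)$ expected work and $O(\log^2n)$ span whp. ∎

Thms. 4.1 and 5.1 together prove Thm. 1.1.

***Correctness Without Expansion.*** In [9], expansion is needed only for the cost bounds. One extra test gives the same property here: if $3r>R_{\ell+1}(y)$, let Open filter $S$ in place of $H_{\ell+1}(y)$. Under (1) this never happens, by Lemma 5.2(b) and (2). With the test, the first two inclusions of (2) hold in every metric, and the correctness arguments use no others.

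## 6 Related Work

***Nearest Neighbor Structures.*** The metric skip list, the query walk, and the idea of analyzing it through the drift of the rank are due to Karger and Ruhl [12]. They also suggested using extra pointers to avoid binary searches. Thm. 1.1 is due to Ding et al. [9]. Clarkson [7] used random samples for nearest neighbor search in metric spaces. Hildrum et al. [11] used a hierarchy of samples to obtain $O(\log n)$ query time under restricted growth, with a different data structure. Cover trees [3] have a work-efficient parallel construction when the aspect ratio is also bounded [10].

***Techniques.*** Sec. 5 adapts several known ideas. Containing each point's ball in one of a few shared clusters is the idea behind the sparse covers of Awerbuch and Peleg [2]. Up to constants, the centers of one level form a *density net*, introduced by Chan, Dinitz, and Gupta [6]. Das Sarma et al. [8] build such nets by plain sampling, at the price of a logarithmic factor in size. We avoid that factor by doubling the sampling probability, as in the independent set algorithm of Afek et al. [1] and in prefix doubling [5]. The random wake-up times resemble the shifted start times of Miller, Peng, and Xu [14]. Counting centers group by group resembles Meyerson's analysis of online facility location [13]. Our contribution is to build all levels in one pipelined process and to show that the metric skip list can be read directly from them.

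## 7 Conclusion

We proved the theorem of Ding et al. by separating the geometry from the shuffle. The geometry is captured once, in the inclusions (2). After that, each point builds its lists by a simple scan, and the query finds its lists by level.

Selection is the only step that pushes the span above $O(\log^2n)$. Replacing quickselect with any linear-work selection routine of span $O(\log n)$ whp gives $O(\log^2n)$ span with no other change. It would be interesting to know whether shared neighborhoods also support parallel updates, a direction raised in [9].
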